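\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp constants of Markov--Bernstein inequalities]{Sharp constants of Markov--Bernstein inequalities\\ with Jacobi weights: the complete expansion in $L^2$\\ and the limit in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the sharp constant in the inequality $\|Q'\|\leqslant M_n\|Q\|$ for polynomials of degree at most $n$. For the $L^2$ norm with the Jacobi weight $(1-x)^\alpha(1+x)^\beta$, the leading term of $M_n$ is known. We obtain the complete asymptotic expansion for all $\alpha,\beta>-1$. It proceeds in even powers of $n+(\alpha+\beta+2)/2$ if $\alpha\ne\beta$, and of $n+(\alpha+\beta+3)/2$ if $\alpha=\beta$, and its first correction is computed in terms of Bessel functions. We also prove that in $L^p$, for every $0<p<\infty$, the sharp constant for the $k$-th derivative divided by $n^{2k}$ has a limit. This holds for generalized Jacobi weights on several intervals. The limit is expressed through the equilibrium measure and a sharp constant for entire functions on the half-line.
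\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$, and let $w$ be a weight on a compact set $E\subset\mathbb R$. For $0<p<\infty$ and an integer $k\geqslant1$, the sharp constant of the Markov--Bernstein inequality is
\begin{equation}\label{Mn}
M_n^{(k)}(p,w):=\sup_{0\ne Q\in\mathcal P_n}\frac{\|Q^{(k)}\|_w}{\|Q\|_w},\qquad
\|Q\|_w:=\Bigl(\int_E|Q|^pw\,dx\Bigr)^{1/p}.
\end{equation}
We write $M_n:=M_n^{(1)}(2,w^{(\alpha,\beta)})$ for the Jacobi weight
\[
w^{(\alpha,\beta)}(x):=(1-x)^\alpha(1+x)^\beta,\qquad x\in[-1,1],\quad \alpha,\beta>-1 .
\]
Throughout, $\nu(\alpha):=(\alpha-1)/2$, and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

In the uniform norm on $[-1,1]$ the sharp constants were found by A.~A.~Markov and V.~A.~Markov. In integral norms the following asymptotic results are known.
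\begin{itemize}
\item[\textbf{1.}] For $\alpha=\beta=0$, E.~Schmidt \cite{Sch} proved that
\begin{equation}\label{Schmidt}
M_n=\frac{(n+3/2)^2}{\pi}\Bigl(1+\frac{\pi^2-3}{12\,(n+3/2)^2}+O(n^{-4})\Bigr).
\end{equation}
\item[\textbf{2.}] Aptekarev, Draux, Kalyagin and Tulyakov \cite{ADKT} proved that
\begin{equation}\label{ADKT}
M_n=\frac{n^2}{2j_{\nu^*}}\,(1+o(1)),\qquad \nu^*=\min\{\nu(\alpha),\nu(\beta)\},
\end{equation}
when $|\alpha-\beta|<4$. The case $\alpha=\beta$ had been stated in \cite{ADK}.
\item[\textbf{3.}] Totik \cite{Tot19} removed the restriction on $|\alpha-\beta|$. He also found the leading term of $M_n^{(1)}(2,w)$ for generalized Jacobi weights on several intervals.
\item[\textbf{4.}] For Gegenbauer weights, B\"ottcher and D\"orfler \cite{BD} expressed the leading term of $M_n^{(k)}(2,w)$ through the norm of a Volterra operator. Two-sided bounds for $M_n$ with these weights, valid for every $n$, are given in \cite{NS}.
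\end{itemize}
Apart from \eqref{Schmidt}, these results give at most the leading term, and all of them concern $p=2$. For other $p$ the classical estimates, starting with \cite{HST}, give the order of growth. Kalmykov, Nagy and Totik \cite[Section~7]{KNT} posed the problem of finding the precise form of the results of \cite{ADKT,Tot19} in $L^p$, $1\leqslant p<\infty$.

We go beyond these results in both directions. The first theorem replaces the $o(1)$ in \eqref{ADKT} by a complete expansion. By the symmetry $x\mapsto-x$ we may assume $\alpha\leqslant\beta$.

\begin{theorem}\label{T1}
Let $-1<\alpha\leqslant\beta$, $\nu:=\nu(\alpha)$, $j:=j_\nu$, and
\[
n_*:=\begin{cases} n+(\alpha+\beta+2)/2,&\alpha<\beta,\\ n+(\alpha+\beta+3)/2,&\alpha=\beta.\end{cases}
\]
There are real numbers $c_r=c_r(\alpha,\beta)$ such that, for every $R\geqslant1$,
\begin{equation}\label{main}
M_n=\frac{n_*^2}{2j}\Bigl(1+\sum_{r=1}^{R-1}\frac{c_r}{n_*^{2r}}+O(n^{-2R})\Bigr),\qquad n\to\infty .
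\end{equation}
The first of them is
\begin{equation}\label{c1}
c_1=\gamma+\frac{j\,J_{\nu(\beta)+1}(j)}{J_{\nu(\beta)}(j)}\quad(\alpha<\beta),\qquad
c_1=\gamma+\frac{2\alpha-1}{4}\quad(\alpha=\beta),
\end{equation}
where
\begin{equation}\label{gamma}
\gamma:=\frac{j^2}{3}-\frac{\alpha(\alpha-2)}{12}-\frac{\beta^2}{4}
-\frac{\beta}{j\,J_{\nu+1}(j)^2}\int_0^j zJ_\nu(z)J_{\nu+1}(z)\,dz .
\end{equation}
\end{theorem}

For $\alpha=\beta=0$ we have $j=\pi/2$ and $c_1=(\pi^2-3)/12$, in agreement with \eqref{Schmidt}. Unlike the leading term, the term of order $n$ in $M_n$ is discontinuous on the line $\alpha=\beta$. There the two endpoints produce the same limiting eigenvalue, and their interaction splits it. Accordingly, $c_1$ has a pole as $\beta\downarrow\alpha$, and \eqref{main} is not uniform in the parameters.

For the second theorem let
\begin{equation}\label{Ew}
E=\bigcup_{i=1}^{d}[a_{2i-1},a_{2i}],\qquad w(x)=h(x)\prod_{i=1}^{2d}|x-a_i|^{\alpha_i},
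\end{equation}
where $a_1<\dots<a_{2d}$, $\alpha_i>-1$, and $h$ is positive and continuous on $E$. Let $\omega_E$ be the density of the equilibrium measure of $E$, and put
\begin{equation}\label{kappa}
\kappa_i:=4\pi^2\lim_{x\to a_i,\ x\in E}|x-a_i|\,\omega_E(x)^2 .
\end{equation}
For $E=[-1,1]$ we have $\kappa_1=\kappa_2=2$. Let $\mathcal E$ be the class of entire functions $f$ with $\limsup_{z\to\infty}|z|^{-1/2}\log|f(z)|\leqslant1$. For $\alpha>-1$ define
\begin{equation}\label{Lambda}
\Lambda_{p,k}(\alpha):=\sup_{\substack{f\in\mathcal E\\ 0<\|f\|_\alpha<\infty}}\frac{\|f^{(k)}\|_\alpha}{\|f\|_\alpha},\qquad
\|f\|_\alpha:=\Bigl(\int_0^\infty|f(y)|^py^\alpha\,dy\Bigr)^{1/p}.
\end{equation}

\begin{theorem}\label{T2}
Let $0<p<\infty$ and $k\geqslant1$. The constant $\Lambda_{p,k}(\alpha)$ is positive, finite and nonincreasing in $\alpha$, and the supremum in \eqref{Lambda} is attained. For every weight \eqref{Ew},
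\begin{equation}\label{mainp}
\lim_{n\to\infty}\frac{M_n^{(k)}(p,w)}{n^{2k}}=\max_{1\leqslant i\leqslant2d}\kappa_i^k\,\Lambda_{p,k}(\alpha_i).
\end{equation}
In particular, for $w=w^{(\alpha,\beta)}$ the limit is $2^k\Lambda_{p,k}(\min\{\alpha,\beta\})$.
\end{theorem}

Comparison with \eqref{main} gives $\Lambda_{2,1}(\alpha)=1/(4j_{\nu(\alpha)})$, so for $p=2$, $k=1$ formula \eqref{mainp} is Totik's theorem. For $p=2$, $k\geqslant2$, comparison with \cite{BD} expresses $\Lambda_{2,k}(\alpha)$ through the Volterra norm found there, and \eqref{mainp} extends that result to all weights \eqref{Ew}. For $p\ne2$, Theorem~\ref{T2} answers the question of \cite{KNT} in the following sense: the limit exists, and its dependence on $E$ and $w$ is reduced to the single function $\Lambda_{p,k}$. We do not have a closed form for this function when $p\neq2$. To our knowledge the existence of the limit is new even for $w\equiv1$ on $[-1,1]$. The uniform norm on several intervals is treated in \cite{Tot01,TZ}.

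The proofs are made up of the following steps.
\begin{itemize}
\item[\textbf{1)}] As in \cite{ADKT}, we view $M_n^{-2}$ as the least zero of a characteristic determinant. We reduce this determinant to one of order two, built from formal solutions of a recurrence which does not involve $n$.
\item[\textbf{2)}] We deduce that each coefficient of the determinant is a polynomial in the square of $n+1+(\alpha+\beta)/2$, and we compute its two leading terms.
\item[\textbf{3)}] Positivity and Lagrange interpolation bound the other terms. This turns the formal expansion into an asymptotic one and gives Theorem~\ref{T1}.
\item[\textbf{4)}] In $L^p$ we rescale polynomials by $n^{-2}$ at each endpoint and show that their limits belong to $\mathcal E$.
\item[\textbf{5)}] Conversely, we transplant functions of $\mathcal E$ to polynomials on $E$. This gives Theorem~\ref{T2}.
\end{itemize}
Steps 1)--3) occupy Section~\ref{sec:2}, and steps 4)--5) Section~\ref{sec:3}. The passage to entire functions follows the pattern of the limit theorems of Levin and Lubinsky \cite{LL} and of Ganzburg and Tikhonov \cite{GT}. In those theorems the left-hand side of the inequality is a uniform norm or a point value; see the survey \cite{Gor}. Step 5) combines Levitan's periodization with the polynomial inverse image method of \cite{Tot01}. Below, $C$ and $c$ denote positive constants that may change from line to line, and $(a)_r:=a(a+1)\cdots(a+r-1)$.

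\section{The characteristic determinant for $M_n$ and its Bessel approximation}\label{sec:2}

\subsection{A spectral representation for $M_n$.}
In this section $w=w^{(\alpha,\beta)}$, $(\cdot,\cdot)$ is the inner product of $L^2(w)$, and
\[
s:=\alpha+\beta,\qquad N:=n+1+s/2>n,\qquad X:=N^2 .
\]
Define the operator $\mathbf G_n$ on $\mathcal P_n$ by $(\mathbf G_nP,Q)=(P',Q')$. It is self-adjoint and nonnegative, it annihilates constants, and its largest eigenvalue is $M_n^2$. Put
\begin{equation}\label{Delta}
\Delta_n(\lambda):=\det(\mathbf I-\lambda\mathbf G_n)=\sum_{m\geqslant0}e_m(n)(-\lambda)^m,
\end{equation}
so that $e_m(n)=0$ for $m>n$. We use the variable $z$ and the operator $\vartheta$ given by
\[
\lambda=4z^2/X^2,\qquad \vartheta:=z\,\frac{d}{dz}.
\]
The zeros of $\Delta_n(4z^2/X^2)$ are real, and the least positive one is $N^2/(2M_n)$.

With $\nu=\nu(\alpha)$, let
\begin{equation}\label{phi}
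\phi_\alpha(z):=\Gamma(\nu+1)\Bigl(\frac2z\Bigr)^{\nu}J_\nu(z)
=\sum_{m\geqslant0}\frac{(-z^2)^m}{2^m\,m!\,(\alpha+1)(\alpha+3)\cdots(\alpha+2m-1)} .
\end{equation}
It satisfies $\phi_\alpha''+\frac\alpha z\phi_\alpha'+\phi_\alpha=0$. Let $y=y_{\alpha,\beta}$ be the odd power series determined by
\begin{equation}\label{yeq}
y''+\frac\alpha z\,y'+y=\frac\beta2\,\phi_\alpha',\qquad y(z)=O(z^3).
\end{equation}
If $\theta_m$ is the coefficient of $z^{2m}$ in $\phi_\alpha$, the coefficient $y_m$ of $z^{2m+1}$ in $y$ is found from
\[
(2m+1)(2m+\alpha)\,y_m+y_{m-1}=m\beta\,\theta_m,\qquad y_0=0 .
\]
Hence $y$ is entire, and each $y_m$ is analytic in $\alpha,\beta>-1$. Finally, put
\begin{gather}
\sigma(r):=\sum_{i=0}^{r-1}\Bigl(i+\frac s2\Bigr)^2=\frac{r^3}{3}+\frac{s-1}{2}\,r^2+\Bigl(\frac16-\frac s2+\frac{s^2}4\Bigr)r,\label{sigma}\\
g_{\alpha,\beta}:=\sigma(\vartheta)\phi_\alpha+2z\,y_{\alpha,\beta},\notag\\
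F_0:=\phi_\alpha\phi_\beta,\qquad
F_1:=-g_{\alpha,\beta}\,\phi_\beta-g_{\beta,\alpha}\,\phi_\alpha-(\vartheta\phi_\alpha)(\vartheta\phi_\beta).\label{F01}
\end{gather}

\subsection{Reduction to a determinant of order two.}\label{sub:red}
In this subsection we assume $\alpha,\beta>0$. Integration by parts gives $(P',Q')=(LP,Q)$, where
\[
LP:=-P''+\Bigl(\frac{\alpha}{1-x}-\frac{\beta}{1+x}\Bigr)P'.
\]
Let $u_\pm:=1/(1\mp x)$ and $\mathcal V_n:=\mathcal P_n\oplus\operatorname{span}\{u_+,u_-\}$. Then
\[
LP=L_0P+b_+(P)\,u_++b_-(P)\,u_-,
\]
where $b_\pm$ are linear functionals and $L_0$ is an operator on polynomials that lowers the degree. In terms of Jacobi polynomials, put
\[
\psi_+:=\frac{P_{n+1}^{(\alpha-1,\beta)}(x)}{P_{n+1}^{(\alpha-1,\beta)}(1)}\,u_+,\qquad
\psi_-:=\frac{P_{n+1}^{(\alpha,\beta-1)}(x)}{P_{n+1}^{(\alpha,\beta-1)}(-1)}\,u_- .
\]
Then $\psi_\pm-u_\pm\in\mathcal P_n$, and $(\psi_\pm,Q)=0$ for $Q\in\mathcal P_n$. Therefore
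\begin{equation}\label{LG}
LP=\mathbf G_nP+b_+(P)\,\psi_++b_-(P)\,\psi_-,\qquad P\in\mathcal P_n .
\end{equation}

From now on $\lambda$ is a formal variable. We construct functionals with values in $\mathbb C[[\lambda]]$ that annihilate $(\mathbf I-\lambda L)P$ for all polynomials $P$. With $t:=1-x$,
\[
Lt^r=-r(r-1+\alpha)\,t^{r-2}+\beta r\sum_{i\geqslant0}2^{-i-1}t^{r-1+i}.
\]
Define $\ell_r\in\mathbb C[[\lambda]]$ by $\ell_{-1}=1$, $\ell_0=0$ and
\begin{equation}\label{ell}
\ell_r=\lambda\Bigl(-r(r-1+\alpha)\,\ell_{r-2}+\beta r\sum_{i\geqslant0}2^{-i-1}\ell_{r-1+i}\Bigr),\qquad r\geqslant1 .
\end{equation}
This determines the coefficients of $\lambda^m$ in all the $\ell_r$ from those of $\lambda^{m-1}$. By induction on $m$, the coefficient of $\lambda^m$ in $\ell_r$ vanishes for $r\geqslant2m$, so all sums involved are finite. Thus
\[
\ell_{2m-1}=A_m\lambda^m+O(\lambda^{m+1}),\qquad \ell_{2m}=B_m\lambda^{m+1}+O(\lambda^{m+2}),
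\]
where $A_0=1$, $B_0=0$, and by \eqref{ell}
\begin{equation}\label{AB}
\begin{aligned}
A_m&=-(2m-1)(2m-2+\alpha)A_{m-1},\\
B_m&=-2m(2m-1+\alpha)B_{m-1}+m\beta A_m .
\end{aligned}
\end{equation}
Comparing \eqref{AB} with \eqref{phi} and \eqref{yeq}, we find
\begin{equation}\label{phiy}
\phi_\alpha=\sum_{m\geqslant0}\frac{A_mz^{2m}}{(2m)!\,(\alpha)_{2m}},\qquad
y_{\alpha,\beta}=\sum_{m\geqslant0}\frac{B_mz^{2m+1}}{(2m+1)!\,(\alpha)_{2m+1}} .
\end{equation}
For $v\in\mathcal V_n$ with Laurent series $\sum_{r\geqslant-1}v_rt^r$ at $x=1$, put $\mathcal L_+v:=\sum_rv_r\ell_r$. By \eqref{ell}, $\mathcal L_+(\mathbf I-\lambda L)P=0$. Define $\mathcal L_-$ in the same way at $x=-1$, with $\alpha$ and $\beta$ interchanged.

\begin{lemma}\label{L1}
For $\alpha,\beta>0$ there is a series $D(\lambda)=1+O(\lambda)$, independent of $n$, such that for all $n\geqslant0$
\begin{equation}\label{det2}
D(\lambda)\,\Delta_n(\lambda)=(\mathcal L_+\psi_+)(\mathcal L_-\psi_-)-(\mathcal L_+\psi_-)(\mathcal L_-\psi_+).
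\end{equation}
\end{lemma}

\begin{proof}
We work in the free module $\mathcal V_n\otimes\mathbb C[[\lambda]]$. Put $q_i:=(\mathbf I-\lambda L)x^i$, $0\leqslant i\leqslant n$, and consider the four systems
\[
\{x^i,u_\pm\},\qquad\{q_i,u_\pm\},\qquad\{x^i,\psi_\pm\},\qquad\{q_i,\psi_\pm\}.
\]
Relative to the first, the second has determinant $\det(\mathbf I-\lambda L_0)=1$, and the third also has determinant $1$. Relative to the third, the fourth has determinant $\Delta_n(\lambda)$, by \eqref{LG}. So the second system is a basis. Modulo the span of the $q_i$, the pair $\psi_\pm$ is obtained from $u_\pm$ by a $2\times2$ matrix with determinant $\Delta_n(\lambda)$. Since $\mathcal L_\pm q_i=0$, we get \eqref{det2} with
\[
D=(\mathcal L_+u_+)(\mathcal L_-u_-)-(\mathcal L_+u_-)(\mathcal L_-u_+)=1+O(\lambda).\qedhere
\]
\end{proof}

\subsection{Dependence of the coefficients on $n$.}

\begin{lemma}\label{L2}
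Let $\alpha,\beta>-1$. For each $m\geqslant0$ there are real numbers $e_{m,r}$, independent of $n$, such that
\begin{equation}\label{poly}
e_m(n)=\sum_{r=0}^{2m}e_{m,r}X^{2m-r}\qquad\text{for all }n\geqslant0 .
\end{equation}
Put $e_{m,r}:=0$ for $r>2m$. Then, for $r=0$ and $r=1$,
\begin{equation}\label{Fr}
F_r(z)=\sum_{m\geqslant0}e_{m,r}(-4z^2)^m .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\alpha,\beta>0$. Let $\mathcal S_l$ denote the set of formal series $\sum_mp_m(X)\lambda^m$ whose coefficients are polynomials, independent of $n$, with $\deg p_m\leqslant2m+l$. Then $\mathcal S_l\mathcal S_{l'}\subset\mathcal S_{l+l'}$, $z^2\in\mathcal S_0$, and $1/D\in1+\mathcal S_{-2}$. We have
\[
(-n-1)_r(n+1+s)_r=(-1)^r\pi_r(X),
\]
where
\[
\pi_r(X):=\prod_{i=0}^{r-1}\bigl(X-(i+s/2)^2\bigr)=X^r-\sigma(r)X^{r-1}+\cdots .
\]
The hypergeometric form of the Jacobi polynomials therefore gives
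\[
\psi_+=\sum_{r\geqslant0}\frac{(-1)^r\pi_r(X)}{2^r\,r!\,(\alpha)_r}\,t^{r-1},\qquad
\psi_-=\frac{\rho_+}{2-t}\sum_{r\geqslant0}\frac{(-1)^r\pi_r(X)}{2^r\,r!\,(\alpha+1)_r}\,t^{r},
\]
where $\rho_+:=(-1)^{n+1}(\alpha+1)_{n+1}/(\beta)_{n+1}$.

Apply $\mathcal L_+$ to $\psi_+$ and use \eqref{phiy}. Modulo $\mathcal S_{-2}$, the terms with even $r$ give $\phi_\alpha-X^{-1}\sigma(\vartheta)\phi_\alpha$, and those with odd $r$ give $-2X^{-1}z\,y_{\alpha,\beta}$. Hence
\begin{equation}\label{Lpp}
\mathcal L_+\psi_+\in\phi_\alpha-X^{-1}g_{\alpha,\beta}+\mathcal S_{-2}.
\end{equation}
The coefficient of $t^r$ in $\psi_-/\rho_+$ is a polynomial in $X$ with leading term
\[
\frac{(-1)^rX^r}{2^{r+1}\,r!\,(\alpha+1)_r}.
\]
Modulo $\mathcal S_{-2}$, only the indices $r=2m-1$ contribute to $\mathcal L_+\psi_-/\rho_+$. Since $(\alpha)_{2m}=\alpha(\alpha+1)_{2m-1}$, we obtain
\begin{equation}\label{Lpm}
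\rho_+^{-1}\mathcal L_+\psi_-\in-\alpha X^{-1}\vartheta\phi_\alpha+\mathcal S_{-2}.
\end{equation}
Interchanging $\alpha$ and $\beta$ gives the corresponding formulas for $\mathcal L_-$, with a factor $\rho_-$. The factors $\rho_\pm$ need not be polynomials in $n$, but only their product enters \eqref{det2}, and
\[
\rho_+\rho_-=\frac{(n+1+\alpha)(n+1+\beta)}{\alpha\beta}=\frac{X-(\alpha-\beta)^2/4}{\alpha\beta}.
\]
Substituting \eqref{Lpp} and \eqref{Lpm} in \eqref{det2}, we get $\Delta_n\in F_0+X^{-1}F_1+\mathcal S_{-2}$. This proves the lemma for $\alpha,\beta>0$.

In general, define $e_{m,r}$ by requiring \eqref{poly} for $n=0,\dots,2m$. This is possible because the corresponding values of $X$ are distinct. Each $e_m(n)$ is real-analytic in $(\alpha,\beta)\in(-1,\infty)^2$, since the moments of $w$ are. The same is then true of $e_{m,r}$, and it is true of the Taylor coefficients of $F_0$ and $F_1$. So \eqref{poly} and \eqref{Fr} extend to all $\alpha,\beta>-1$ by analytic continuation.
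\end{proof}

\subsection{Asymptotic expansion of the determinant.}
For $r\geqslant2$ we take \eqref{Fr} as the definition of $F_r$.

\begin{lemma}\label{L3}
The functions $F_r$ are entire. For every $R\geqslant1$, uniformly for $z$ in compact sets,
\begin{equation}\label{expand}
\Delta_n(4z^2/N^4)=\sum_{r=0}^{R-1}\frac{F_r(z)}{N^{2r}}+O(N^{-2R}).
\end{equation}
\end{lemma}

\begin{proof}
Let $m\geqslant1$. The number $e_m(n)$ is the $m$-th elementary symmetric function of the nonnegative eigenvalues of $\mathbf G_n$, so $0\leqslant e_m(n)\leqslant e_1(n)^m/m!$. By \eqref{poly}, $e_1(n)\leqslant C(n+1)^4$.

By \eqref{poly} again, $e_m(n)$ extends to a polynomial $e_m(u)$ of degree at most $4m$ in a complex variable $u$. At $u=0,1,\dots,4m$ it is bounded by $(Cm^4)^m/m!$. For $|u|\leqslant m/2+1+s/2$, the moduli of the Lagrange basis polynomials for these nodes sum to at most
\[
(Cm)^{4m}\sum_{i=0}^{4m}\frac1{i!\,(4m-i)!}=\frac{(2Cm)^{4m}}{(4m)!}\leqslant C_1^m .
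\]
Thus the right-hand side of \eqref{poly} is at most $(Cm^4)^m/m!$ in modulus on the circle $|X|=m^2/4$. Cauchy's inequalities yield
\begin{equation}\label{emr}
|e_{m,r}|\leqslant\frac{C^m}{m!}\Bigl(\frac m2\Bigr)^{2r},\qquad m\geqslant1,\ r\geqslant0,
\end{equation}
with $C$ depending only on $\alpha$ and $\beta$. In particular, each $F_r$ is entire.

The difference between the left-hand side of \eqref{expand} and the sum on the right is
\[
\sum_{m=1}^n(-4z^2)^m\sum_{r\geqslant R}\frac{e_{m,r}}{N^{2r}}-\sum_{m>n}(-4z^2)^m\sum_{r<R}\frac{e_{m,r}}{N^{2r}} .
\]
We have $m/N<1$ in the first sum and $m/N\geqslant c$ in the second. By \eqref{emr}, in both cases the inner sum is at most $C_R\,C^m(m/N)^{2R}/m!$ in modulus. Summation over $m$ gives \eqref{expand}.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}.}
We use the following classical facts \cite[Chapter XV]{Wat}. For $\nu>-1$ the zeros of $z^{-\nu}J_\nu(z)$ are real and simple, and $j_\nu$ is strictly increasing in $\nu$. Hence $j$ is the least positive zero of $F_0$. By Lemma~\ref{L3} and Hurwitz's theorem,
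\[
z_n:=\frac{N^2}{2M_n}\to j .
\]
We also use a standard consequence of Rouch\'e's theorem and the implicit function theorem. Suppose a family of holomorphic functions has a locally uniform asymptotic expansion in powers of a small parameter, and the leading term has a simple zero. Then the nearby zero has an asymptotic expansion, obtained by solving the equation formally.

1) \emph{The value $g_{\alpha,\beta}(j)$.} Write $\phi=\phi_\alpha$ and $\delta:=\vartheta\phi(j)\ne0$. The equation for $\phi$ reads $\vartheta^2\phi=(1-\alpha)\vartheta\phi-z^2\phi$. Therefore
\[
\vartheta^2\phi(j)=(1-\alpha)\delta,\qquad\vartheta^3\phi(j)=\bigl((1-\alpha)^2-j^2\bigr)\delta,
\]
and \eqref{sigma} gives
\[
\bigl(\sigma(\vartheta)\phi\bigr)(j)=\Bigl(\frac{\alpha(\alpha-2)}{12}+\frac{\beta^2}{4}-\frac{j^2}{3}\Bigr)\delta .
\]
By \eqref{yeq}, $\bigl(z^\alpha(y'\phi-y\phi')\bigr)'=\frac\beta2z^\alpha\phi\phi'$. Integrate this over $[0,j]$, using $(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1}$ and $\alpha=2\nu+1$. The result is
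\[
2j\,y(j)=\frac{\beta\,\delta}{jJ_{\nu+1}(j)^2}\int_0^jzJ_\nu(z)J_{\nu+1}(z)\,dz .
\]
Adding the last two formulas and recalling \eqref{gamma}, we obtain
\begin{equation}\label{gj}
g_{\alpha,\beta}(j)=-\gamma\,\delta .
\end{equation}

2) \emph{The case $\alpha<\beta$.} Here $\phi_\beta(j)\ne0$, so $j$ is a simple zero of $F_0$. By \eqref{expand}, $z_n$ has an asymptotic expansion in powers of $N^{-2}$, beginning with
\[
z_n=j\Bigl(1-\frac{F_1(j)}{\vartheta F_0(j)}\,N^{-2}+\cdots\Bigr).
\]
This proves \eqref{main} with $n_*=N$. By \eqref{F01} and \eqref{gj},
\[
c_1=\frac{F_1(j)}{\vartheta F_0(j)}=\gamma-\frac{\vartheta\phi_\beta(j)}{\phi_\beta(j)},
\]
which is the first formula in \eqref{c1}.

3) \emph{The case $\alpha=\beta$.} Now $F_0=\phi^2$, so for large $n$ there are exactly two zeros $z_n\leqslant z_n'$ near $j$. Put $\varepsilon:=1/N$ and $z=je^{\varepsilon\xi}$. By \eqref{expand}, the function $\delta^{-2}N^2\Delta_n(4z^2/N^4)$ has an asymptotic expansion in powers of $\varepsilon$, uniformly for bounded $\xi$. This expansion is invariant under $(\xi,\varepsilon)\mapsto(-\xi,-\varepsilon)$. By \eqref{F01} and step 1), it begins with
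\[
\xi^2-1+\varepsilon\bigl((1-\alpha)(\xi^3-2\xi)+2\gamma\xi\bigr)+O(\varepsilon^2).
\]
The zeros $\xi=\mp1$ of the leading term are simple. Hence there is a formal series
\[
Z(\varepsilon)=j\exp\Bigl(-\varepsilon+\Bigl(\frac{1-\alpha}2-\gamma\Bigr)\varepsilon^2+\cdots\Bigr)
\]
such that $z_n\sim Z(\varepsilon)$ and $z_n'\sim Z(-\varepsilon)$, where $\sim$ denotes a complete asymptotic expansion. Put $\mathcal M(N):=N^2/(2Z(1/N))$. Then $M_n\sim\mathcal M(N)$, and the square root of the second largest eigenvalue of $\mathbf G_n$ has the expansion $\mathcal M(-N)$.

We claim that this second eigenvalue is $M_{n-1}^2$ for large $n$. Since $2jM_n=N^2+N+O(1)$, we have $M_{n-2}<M_{n-1}<M_n$ for large $n$. The weight is even, so even and odd polynomials are orthogonal both for $(P,Q)$ and for $(P',Q')$. Thus $\mathbf G_{n-1}$ has an eigenvector for $M_{n-1}^2$ of definite parity. Its degree is exactly $n-1$, because $M_{n-2}<M_{n-1}$. (For this parity property for every $n$, see \cite{ANS}.) The polynomials of this parity in $\mathcal P_n$ and in $\mathcal P_{n-1}$ are the same, so $M_{n-1}^2$ is also an eigenvalue of $\mathbf G_n$. The corresponding zero $N^2/(2M_{n-1})$ tends to $j$ and differs from $z_n$. It is therefore $z_n'$, as claimed.

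By uniqueness of asymptotic expansions, $\mathcal M(N-1)=\mathcal M(-N)$ as formal series. This says that $\mathcal M(N)$, re-expanded in powers of $n_*=N+1/2$, contains only even powers. So \eqref{main} holds. Finally, $N^2=n_*^2\exp(-\varepsilon+\varepsilon^2/4+\cdots)$ gives
\[
c_1=\frac14-\frac{1-\alpha}{2}+\gamma=\gamma+\frac{2\alpha-1}{4}.
\]
This completes the proof of Theorem~\ref{T1}.\qed

\section{Convergence of the $L^p$ problem to a problem on the half-line}\label{sec:3}

\subsection{Statements of the results.}
Fix $p$, $k$ and a weight \eqref{Ew}. Let $\epsilon_i=1$ if $a_i$ is a left endpoint and $\epsilon_i=-1$ otherwise, and let $h_i:=\lim_{x\to a_i}w(x)|x-a_i|^{-\alpha_i}$. Define the rescaling
\[
(S_{n,i}Q)(y):=\lambda_{n,i}\,Q\Bigl(a_i+\frac{\epsilon_iy}{\kappa_in^2}\Bigr),\qquad
\lambda_{n,i}:=\bigl(h_i(\kappa_in^2)^{-\alpha_i-1}\bigr)^{1/p}.
\]
Let $I_{n,i}(R)$ be the interval traced by the argument of $Q$ for $0\leqslant y\leqslant R$. For fixed $R$ and $r\in\{0,k\}$, a change of variable gives, uniformly in $Q$,
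\begin{equation}\label{scale}
\int_{I_{n,i}(R)}|Q^{(r)}|^pw\,dx=(1+o(1))\,(\kappa_in^2)^{rp}\int_0^R|(S_{n,i}Q)^{(r)}(y)|^py^{\alpha_i}\,dy .
\end{equation}
Theorem~\ref{T2} will be deduced from the following description of the scaling limits.

\begin{theorem}\label{T3}
Fix $i\in\{1,\dots,2d\}$.

{\rm(a)} If $Q_n\in\mathcal P_n$ and $\sup_n\|Q_n\|_w<\infty$, then the sequence $S_{n,i}Q_n$ is locally bounded in $\mathbb C$, and the limit of each locally uniformly convergent subsequence belongs to $\mathcal E$.

{\rm(b)} Let $f\in\mathcal E$ satisfy $f(y)=O(y^{-\mu})$ as $y\to+\infty$, for an integer $\mu>(\alpha_i+1)/p$. There are numbers $\tau$ arbitrarily close to $1$ for which one can find $Q_n\in\mathcal P_n$ with
\[
S_{n,i}Q_n\to f(\tau\,\cdot)\ \text{ locally uniformly in }\mathbb C,\qquad
\|Q_n\|_w\to\|f(\tau\,\cdot)\|_{\alpha_i}.
\]
\end{theorem}

\subsection{Auxiliary facts.}
We rely on three known results.

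(A) \emph{Weighted Bernstein and Nikolskii inequalities} (\cite{Nev1,Nev2}; see also \cite{MT,Erd}). For $v=w^{(\alpha,\beta)}$, $0<p<\infty$, $Q\in\mathcal P_n$ and $x\in[-1,1]$,
\begin{gather}
\int_{-1}^1|Q^{(k)}(t)|^p(1-t^2)^{kp/2}v(t)\,dt\leqslant Cn^{kp}\int_{-1}^1|Q|^pv\,dt,\label{Bern}\\
|Q(x)|^p\leqslant\frac{Cn}{(\sqrt{1-x}+1/n)^{2\alpha+1}(\sqrt{1+x}+1/n)^{2\beta+1}}\int_{-1}^1|Q|^pv\,dt .\label{Nik}
\end{gather}
Both apply to each component of $E$, where $w$ is comparable to a Jacobi weight.

(B) \emph{The Green function} (see, e.g., \cite{Tot01}). Let $q$ be the monic polynomial of degree $d-1$ for which $q(t)\prod_l|t-a_l|^{-1/2}$ has zero integral over each gap of $E$. Its coefficients solve a nonsingular linear system, so they depend continuously on the $a_l$. The equilibrium density and the Green function of $\overline{\mathbb C}\setminus E$ with pole at infinity are
\[
\omega_E(x)=\frac{|q(x)|}{\pi\prod_l|x-a_l|^{1/2}},\qquad
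g_E(z)=\operatorname{Re}\int_{a_i}^z\frac{q(t)\,dt}{\prod_l(t-a_l)^{1/2}} .
\]
Consequently $\kappa_i>0$ depends continuously on the endpoints, and for complex $t\to0$
\begin{equation}\label{green}
g_E(a_i+\epsilon_it)=\sqrt{\kappa_i}\,\bigl|\operatorname{Im}\sqrt t\,\bigr|+O(|t|^{3/2}).
\end{equation}

(C) \emph{Density of polynomial inverse images} (\cite[Theorem 2.1]{Tot01}, \cite{Peh}). Given $d$ disjoint closed intervals and $\delta>0$, there is a real polynomial $T$ such that $\{z\in\mathbb C:T(z)\in[-1,1]\}$ consists of $d$ real intervals whose endpoints lie within $\delta$ of the given ones.

\subsection{Proof of Theorem~\ref{T3}.}
After a translation and possibly a reflection, $a_i=0$ and the corresponding component of $E$ is $[0,b]$.

1) \emph{Proof of} (a). On $[0,b/2]$, inequality \eqref{Nik} gives
\[
|Q_n(x)|^p\leqslant Cn^{2\alpha_i+2}(1+n\sqrt x)^{-2\alpha_i-1}.
\]
On the rest of $E$ it bounds $|Q_n|$ by a fixed power of $n$, and there $|x|\geqslant c$. So for some $A>0$,
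\begin{equation}\label{onE}
\lambda_{n,i}|Q_n(x)|\leqslant C(1+n^2|x|)^A,\qquad x\in E .
\end{equation}
The function $\chi(z):=\sqrt{z/(z-b)}$, with $\chi(\infty)=1$, is holomorphic and has positive real part in $\overline{\mathbb C}\setminus[0,b]$. Hence, for $z$ in a fixed bounded neighborhood of $E$ and off $[0,b]$,
\[
|1+n\chi(z)|^2\geqslant1+n^2|\chi(z)|^2\geqslant c\,(1+n^2|z|).
\]
The function
\[
\log\bigl(\lambda_{n,i}|Q_n|\bigr)-n\,g_E-2A\log|1+n\chi|
\]
is subharmonic in $\overline{\mathbb C}\setminus E$, including the point at infinity. By \eqref{onE}, its upper limits on $E$ are bounded above independently of $n$. The maximum principle gives
\[
\lambda_{n,i}|Q_n(z)|\leqslant Ce^{ng_E(z)}\bigl(1+n|\chi(z)|\bigr)^{2A},
\]
and by continuity this holds at all points near $0$. Put $z=y/(\kappa_in^2)$ and use \eqref{green}. Uniformly for $y$ in compact sets,
\[
|(S_{n,i}Q_n)(y)|\leqslant C\,(1+o(1))\,(1+|y|)^{A}e^{|y|^{1/2}},
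\]
where $C$ does not depend on the compact set. This proves (a).

2) \emph{Periodization.} Let $f$ be as in (b). The function $F(t):=f(t^2)$ is even, has exponential type at most $1$, and is $O(|t|^{-2\mu})$ on $\mathbb R$. By the Paley--Wiener theorem its Fourier transform vanishes outside $[-1,1]$. Poisson's formula shows that for each positive integer $r$
\[
\sum_{l\in\mathbb Z}F\bigl(r(\theta+2\pi l)\bigr)=V_r(\cos\theta),\qquad V_r\in\mathcal P_r .
\]
For $|\theta|\leqslant\pi$ we have $V_r(\cos\theta)=F(r\theta)+O(r^{-2\mu})$. It follows that
\begin{gather}
|V_r(u)|\leqslant C\bigl(1+r^2(1-u)\bigr)^{-\mu},\qquad u\in[-1,1],\label{V1}\\
V_r(u_r)\to f(y)\quad\text{if } u_r\in[-1,1]\text{ and } 2r^2(1-u_r)\to y .\label{V2}
\end{gather}

3) \emph{Choice of an inverse image.} Move every endpoint of $E$ other than $0$ outwards by a small $\delta$. Apply (C) to this set with accuracy $\delta/2$, and translate the result so that the endpoint near $0$ becomes $0$. We obtain a real polynomial $T$, of some degree $m$, such that $E':=T^{-1}[-1,1]$ contains $E$, has $0$ as a left endpoint, and has all its endpoints within $2\delta$ of those of $E$. Let $\kappa'$ be the constant \eqref{kappa} for $E'$ at $0$. By (B), $\tau:=\kappa'/\kappa_i\to1$ as $\delta\to0$.

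We may assume $T(0)=1$. Since $g_{E'}=m^{-1}\log|T+\sqrt{T^2-1}|$, formula \eqref{green} for $E'$ gives
\begin{equation}\label{Tprime}
-2T'(0)=\kappa'm^2 .
\end{equation}

4) \emph{Proof of} (b). For large $n$ put $r:=\lfloor n/m\rfloor-\mu$ and
\[
P_n(x):=\Bigl(\frac{T(x)-1}{T'(0)\,x}\Bigr)^{\mu}V_r(T(x))\in\mathcal P_n .
\]
The first factor removes the peaks of $V_r\circ T$ at the other solutions of $T(x)=1$. Indeed, on $E$ we have $|T|\leqslant1$ and $1-T(x)\leqslant C|x|$, so by \eqref{V1}
\begin{equation}\label{major}
|P_n(x)|\leqslant C\Bigl(\frac{(1-T(x))/|x|}{1+r^2(1-T(x))}\Bigr)^{\mu}\leqslant\frac{C}{(1+n^2|x|)^{\mu}},\qquad x\in E .
\end{equation}
By \eqref{V2} and \eqref{Tprime}, $P_n(y/(\kappa_in^2))\to f(\tau y)$ for every $y\geqslant0$.

Let $Q_n:=P_n/\lambda_{n,i}$. By \eqref{major}, the part of $E$ outside $[0,b/2]$ contributes $O(n^{2\alpha_i+2-2\mu p})=o(1)$ to $\|Q_n\|_w^p$. On $[0,b/2]$, after the substitution $x=y/(\kappa_in^2)$, the integrand is dominated by the integrable function $C(1+y)^{-\mu p}y^{\alpha_i}$. Hence $\|Q_n\|_w\to\|f(\tau\,\cdot)\|_{\alpha_i}$. By (a) and Vitali's theorem, the convergence $S_{n,i}Q_n\to f(\tau\,\cdot)$ on $[0,\infty)$ is in fact locally uniform in $\mathbb C$.\qed

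\subsection{Proof of Theorem~\ref{T2}.}
Write $\Lambda:=\Lambda_{p,k}$ and $\operatorname{sinc}t:=(\sin t)/t$. For large $m$ the function $\operatorname{sinc}^m(\sqrt y/m)$ is admissible in \eqref{Lambda}, so $0<\Lambda(\alpha)\leqslant\infty$.

1) \emph{The upper bound.} Let $Q_n$ be extremal in \eqref{Mn}, with $\|Q_n\|_w=1$. Outside the intervals $I_{n,i}(R)$ the distance to the endpoints is at least $cR/n^2$. So by \eqref{Bern} this part of $E$ contributes at most $CR^{-kp/2}n^{2kp}$ to $\|Q_n^{(k)}\|_w^p$. Together with \eqref{scale}, this gives
\begin{equation}\label{split}
\Bigl(\frac{M_n^{(k)}(p,w)}{n^{2k}}\Bigr)^p\leqslant(1+o(1))\sum_{i=1}^{2d}\kappa_i^{kp}\int_0^R|(S_{n,i}Q_n)^{(k)}|^py^{\alpha_i}\,dy+CR^{-kp/2},
\end{equation}
with $C$ independent of $R$. By Theorem~\ref{T3}(a) and Cauchy's estimates, the number
\[
K:=\limsup_{n\to\infty}n^{-2k}M_n^{(k)}(p,w)
\]
is finite. Choose a subsequence that realizes $K$ and along which $S_{n,i}Q_n\to f_i\in\mathcal E$ locally uniformly for every $i$. By \eqref{scale} with $r=0$, we have $\sum_i\|f_i\|_{\alpha_i}^p\leqslant1$. Letting $n\to\infty$ and then $R\to\infty$ in \eqref{split}, we obtain
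\begin{equation}\label{upper}
K^p\leqslant\sum_{i}\kappa_i^{kp}\,\|f_i^{(k)}\|_{\alpha_i}^p\leqslant\max_i\bigl(\kappa_i^k\Lambda(\alpha_i)\bigr)^p .
\end{equation}

2) \emph{The lower bound.} Fix $i$ and an integer $\mu>(\alpha_i+1)/p$. Let $f\in\mathcal E$ with $0<\|f\|_{\alpha_i}<\infty$, and suppose first that $f(y)=O(y^{-\mu})$. Take the polynomials of Theorem~\ref{T3}(b) in \eqref{Mn}. Use \eqref{scale} with $r=k$, and let $n\to\infty$, then $R\to\infty$, and then $\tau\to1$. This gives
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{M_n^{(k)}(p,w)}{n^{2k}}\geqslant\kappa_i^k\,\frac{\|f^{(k)}\|_{\alpha_i}}{\|f\|_{\alpha_i}} .
\end{equation}

We now remove the decay assumption. We have $\int_{\mathbb R}|f(t^2)|^p|t|^{2\alpha_i+1}dt<\infty$, and $2\alpha_i+1>-1$. So, for an integer $m_0\geqslant1/p$ and any $\varepsilon>0$, the function $f(t^2)\operatorname{sinc}^{m_0}(\varepsilon t)$ belongs to $L^p(\mathbb R)$. It is entire of exponential type, hence bounded on $\mathbb R$ by the Plancherel--P\'olya theorem \cite[\S6.7]{Boas}. With $m:=m_0+2\mu$, put
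\[
f_\varepsilon(y):=f\Bigl(\frac{y}{(1+m\varepsilon)^2}\Bigr)\operatorname{sinc}^m\Bigl(\frac{\varepsilon\sqrt y}{1+m\varepsilon}\Bigr).
\]
Then $f_\varepsilon\in\mathcal E$ and $f_\varepsilon(y)=O(y^{-\mu})$. As $\varepsilon\to0$, $f_\varepsilon\to f$ locally uniformly, and $\limsup\|f_\varepsilon\|_{\alpha_i}\leqslant\|f\|_{\alpha_i}$. By Fatou's lemma, $\liminf\|f_\varepsilon^{(k)}\|_{\alpha_i}\geqslant\|f^{(k)}\|_{\alpha_i}$. So \eqref{lower} for $f_\varepsilon$ implies \eqref{lower} for $f$.

Taking the supremum over $f$ and comparing with step 1), we see that $\Lambda(\alpha_i)<\infty$ and that \eqref{mainp} holds.

3) \emph{Existence of an extremal function.} Take $w=w^{(\alpha,\alpha)}$. By \eqref{mainp}, both inequalities in \eqref{upper} are equalities. Since $\|f_1\|_\alpha^p+\|f_2\|_\alpha^p\leqslant1$, at least one of $f_1,f_2$ is nonzero and satisfies $\|f_i^{(k)}\|_\alpha=\Lambda(\alpha)\|f_i\|_\alpha$.

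4) \emph{Monotonicity.} Let $-1<\alpha<\beta$. Euler's beta integral and Tonelli's theorem give, for every continuous $f$,
\[
B(\alpha+1,\beta-\alpha)\,\|f\|_\beta^p=\int_0^\infty\|f(\cdot+u)\|_\alpha^p\,u^{\beta-\alpha-1}\,du .
\]
The class $\mathcal E$ is invariant under translations. Hence, if $f\in\mathcal E$ and $\|f\|_\beta<\infty$, then
\[
\|f^{(k)}(\cdot+u)\|_\alpha\leqslant\Lambda(\alpha)\,\|f(\cdot+u)\|_\alpha\qquad\text{for almost every }u>0 .
\]
Integrating the $p$-th power of this inequality against $u^{\beta-\alpha-1}$, we get $\Lambda(\beta)\leqslant\Lambda(\alpha)$. Since $\kappa_1=\kappa_2=2$ for $E=[-1,1]$, the assertion about the Jacobi weight follows. This completes the proof of Theorem~\ref{T2}.\qed

\end{document}
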